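\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ef}{\mathsf{EF}}
\newcommand{\efx}{\mathsf{EFX}}
\newcommand{\mms}{\mathsf{MMS}}

\title{\boldmath A Simple Proof of Simultaneous Maximin Share\\ and $\efx/\ef1$ Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fair division of indivisible goods among agents with additive valuations. Akrami and Rathi proved that there is always (i) a partial allocation that is $2/3$-$\mms$ and $\efx$, and (ii) a complete allocation that is $2/3$-$\mms$ and $\ef1$. Their proof and its later versions use the lone-divider method, in which the unallocated goods are partitioned again and again and bundles are assigned through Hall's theorem.

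We give a proof that needs neither repartitioning nor matchings. The agents pick one or two goods each to start $n$ bags, the bags are filled one good at a time, and every agent ends with a subset of one bag. The factor $2/3$ comes from a single averaging argument. Since no good ever leaves a bag, the procedure takes polynomially many steps without any relaxation of $\efx$ or $\ef1$. A short addendum removes the $\varepsilon$ from the $\mms$ factor as well, so both allocations can be computed exactly in polynomial time.
\end{abstract}

\section{Introduction}

Fair division asks how to share resources among people who value them differently. For indivisible goods, two kinds of answers dominate. \emph{Envy-based} notions let each agent compare her bundle with those of the others. The main examples are envy-freeness up to one good ($\ef1$) \citep{LMMS04,Budish11} and up to any good ($\efx$) \citep{CKMPSW19}. \emph{Share-based} notions promise each agent a certain value. The main example is the maximin share ($\mms$) \citep{Budish11}, which must be approximated because it cannot always be given to everyone \citep{KPW18}.

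Neither kind yields a strong guarantee of the other. For instance, a complete $\efx$ allocation can leave an agent with less than $0.6$ of her maximin share \citep{ABM18}. \citet{AR25} showed that one can nevertheless have $2/3$-$\mms$ together with $\efx$ in a partial allocation, and together with $\ef1$ in a complete one.

The shortest proof of their theorem that we know is the version of \citet{Feige25}. Like the original, it works in rounds. An unsatisfied agent partitions the free goods into one acceptable bundle per unsatisfied agent; a lemma of \citet{KPW18} shows that she can. The bundles are then shrunk. If a satisfied agent envies a proper part of one, some satisfied agent trades in her bundle and the partition is discarded. Otherwise Hall's theorem provides a matching whose bundles are unacceptable to all agents who stay unsatisfied. Goods keep returning to the pool, and the running time is bounded in \citet{AR25} by a separate relaxation of the envy condition.

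\subsection{Our Results}

We give a more elementary proof of the theorem of \citet{AR25}, including its algorithmic claims.

\medskip\noindent
\textbf{Main Theorem:} Every instance with additive valuations has
\begin{enumerate}
\item a partial allocation that is $2/3$-$\mms$ and $\efx$ [Theorem~\ref{thm:efx}], and
\item a complete allocation that is $2/3$-$\mms$ and $\ef1$ [Theorem~\ref{thm:ef1}].
\end{enumerate}
For every constant $\varepsilon>0$, both can be computed in polynomial time with $2/3-\varepsilon$ in place of $2/3$.

\medskip
The last sentence implies both running-time statements of \citet{AR25}: pseudo-polynomial time for exact $\efx$/$\ef1$, and polynomial time for $(1-\delta)$-$\efx$/$(1-\delta)$-$\ef1$.

Our algorithm is a two-round draft followed by bag filling. Its key feature is that a \emph{bag} is kept distinct from the \emph{bundle} that an agent takes from it. The bags only grow, which gives the share guarantee and the running time. The bundles are smallest wanted subsets of bags, which gives $\efx$. Thus the divider, the residual partition lemma, Hall's theorem, the restarts and the $\delta$-relaxation all disappear. The existence proof for item~1 cites nothing. We use envy-cycle elimination for item~2, and a standard approximation scheme to estimate the numbers $\mms_i$.

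Section~\ref{sec:exact}, which the Main Theorem does not need, replaces the approximation scheme by an explicit formula. It gives
\begin{enumerate}
\setcounter{enumi}{2}
\item a polynomial-time algorithm for both allocations with the exact factor $2/3$ [Theorems~\ref{thm:exact} and~\ref{thm:ef1}].
\end{enumerate}
For $\ef1$ this also follows from \citet{AAM26}. For exact $\efx$ we know of no earlier polynomial bound, even with factor $2/3-\varepsilon$.

\subsection{Further Related Work}

\citet{Feige25} extended the argument of \citet{AR25} to the residual maximin share and to monotone valuations; our proof does not give that extension. \citet{AAM26} made the lone-divider method polynomial for EFL, a notion between $\ef1$ and $\efx$, together with a $\frac{2n}{3n-1}$ fraction of the AnyPrice share. They use a computable threshold in place of the share, as we do in Section~\ref{sec:exact}. \citet{HP26} apply the lone-divider method to ordinal maximin shares, and \citet{AR26} combine such shares with $\efx$ or $\ef1$ when the agents rank the goods alike or agree on the top $n$ goods.

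The individual steps of our algorithm have well-known sources. Giving away large single goods first is a standard reduction \citep{AMNS17}. Serving some agents with one good, and letting the others pick in forward and then reverse order, is how the draft-and-eliminate algorithm of \citet{AMN20} begins. That algorithm is the closest to ours, and a version of it achieves $4/7$-$\mms$ with $\ef1$. Bag filling is a common tool for approximating $\mms$ \citep{GHSSY18,GMT19}, and \citet{GT21} start it from bags of two goods in ordered instances. Taking a minimal envied subset is due to \citet{CKMS21}, and \citet{AR25} combined it with share thresholds. Obtaining $\efx$ by handing out subsets of fixed bundles appears in \citet{CGH19}. Our contribution is the combination of these steps and the observation that the draft alone makes bag filling succeed at $2/3$, even when the agents rank the goods differently.

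\section{Definitions and Notation}

An instance $\I$ has a set $\N=[n]$ of agents and a set $\M$ of $m$ goods. Agent $i$ has values $v_i(g)\ge0$, and $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq\M$. In statements about running time the values are rational. An \emph{allocation} $X=(X_1,\dots,X_n)$ consists of disjoint subsets of $\M$. It is \emph{complete} if they cover $\M$; we say \emph{partial} when this is not required.

\begin{definition}[$\efx$ and $\ef1$]
An allocation $X$ is $\efx$ if $v_i(X_i)\ge v_i(X_j\setminus\{g\})$ for all agents $i,j$ and all $g\in X_j$. It is $\ef1$ if, for all $i,j$ with $X_j\ne\emptyset$, this inequality holds for at least one $g\in X_j$.
\end{definition}

\begin{definition}[Maximin share]
The \emph{maximin share} $\mms_i$ is the maximum of $\min_j v_i(C_j)$ over all partitions $(C_1,\dots,C_n)$ of $\M$, with empty parts allowed. A maximizer is an \emph{$\mms$-partition} of $i$. An allocation $X$ is $\alpha$-$\mms$ if $v_i(X_i)\ge\alpha\cdot\mms_i$ for every $i$.
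\end{definition}

\begin{proposition}[\citet{Woeginger97}]\label{prop:ptas}
For every constant $\varepsilon>0$ and agent $i$, a number between $(1-\varepsilon)\mms_i$ and $\mms_i$ can be computed in polynomial time.
\end{proposition}

We assume $m\ge 2n$, adding goods of value zero to everyone if necessary. This changes no maximin share, and deleting the added goods from an allocation preserves $\efx$ and all values.

\section{Bounding the Maximin Share}

The following averaging bound is all that we need to know about maximin shares.

\begin{lemma}\label{lem:bound}
Fix an agent $i$, numbers $a>0$ and $f\ge0$, and disjoint sets $R,T\subseteq\M$ with $v_i(g)\le f$ for all $g\in T$. If
\begin{equation}\label{eq:bound}
v_i\bigl(\M\setminus(R\cup T)\bigr)<\bigl(n-|R|-|T|/2\bigr)\,a,
\end{equation}
then $\mms_i<\max\{a,\,f+a/2\}$.
\end{lemma}

\begin{proof}
Give weight $a$ to each good of $R$, weight $a/2$ to each good of $T$, and weight $v_i(g)$ to every other good $g$. By~\eqref{eq:bound} the total weight is less than $na$, so some part $C$ of an $\mms$-partition of $i$ weighs less than $a$. Hence $C$ has no good of $R$ and at most one good of $T$. If it has no good of $T$, then $v_i(C)<a$. If it has one, then $v_i(C)<f+a/2$.
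\end{proof}

\section{\boldmath $\frac23$-$\mms$ Together with $\efx$}

Each agent $i$ is given a \emph{target} $t_i\ge0$; the case to keep in mind is $t_i=\frac23\mms_i$. Given the current allocation $X$, agent $i$ \emph{wants} a set $S$ if
\[
v_i(S)\ge t_i\qquad\text{and}\qquad v_i(S)>v_i(X_i).
\]

\noindent
\textbf{Overview of Algorithm~\ref{alg:main}:} All goods start in a pool $P$. An agent \emph{picks} by removing from $P$ a good that she values most. The first two phases create $n$ bags by picking. From then on, each agent either \emph{waits} with $X_i=\emptyset$, or \emph{occupies} a bag of her own, with $X_i$ a subset of that bag. While someone waits, some bag is therefore unoccupied. If nobody wants that bag, we add a good to it. Otherwise an agent, who may or may not be waiting, moves there and takes a smallest wanted subset as her bundle. A move changes the contents of no bag: the goods she does not take stay where they are, and so do the goods of her previous bundle.

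\begin{algorithm}[ht]
\caption{$\mathtt{draftAndFill}(\I,t)$}\label{alg:main}
\textbf{Input:} An instance $\I$ with $m\ge2n$, and targets $t_1,\dots,t_n\ge0$\\
\textbf{Output:} A partial allocation $X$
\begin{algorithmic}[1]
\State $P\gets\M$
\While{some agent $i$ who has not picked has $v_i(g)\ge t_i$ for some $g\in P$} \Comment{Phase 1}
  \State Agent $i$ picks, and her good forms a new bag
\EndWhile
\State Renumber the agents so that those who have not picked are $1,\dots,k$ \Comment{Phase 2}
\State They pick in the order $1,\dots,k,k,\dots,1$, and the two goods of each form a new bag
\For{each agent $i$, with $B$ the bag she formed}
  \State \textbf{if} $v_i(B)\ge t_i$ \textbf{then} $i$ occupies $B$ and $X_i\gets B$ \textbf{else} $i$ waits and $X_i\gets\emptyset$
\EndFor
\While{some agent waits} \Comment{Phase 3}
  \State Let $B$ be an unoccupied bag
  \If{no agent wants $B$}
    \State \emph{Fill:} transfer an arbitrary good from $P$ to $B$
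  \Else
    \State Choose an agent $j$ and a set $S\subseteq B$ that she wants, with $\ell=|S|$ as small as possible
    \State \emph{Move:} $j$ leaves her bag, if she has one, and occupies $B$
    \State $X_j\gets$ the $\ell$ goods of $B$ that $j$ values most
  \EndIf
\EndWhile
\State \Return $X$
\end{algorithmic}
\end{algorithm}

In a move, the new $X_j$ is worth at least as much to $j$ as $S$, so she wanted it. Hence every move strictly increases the mover's value, and every occupant $j$ has $v_j(X_j)\ge t_j$. An occupant never waits again. Since values never decrease, a set that is unwanted at some time remains unwanted.

\begin{lemma}\label{lem:efx}
Throughout Phase 3, no agent wants a proper subset of any bundle $X_j$.
\end{lemma}

\begin{proof}
Nobody wants the empty set. When Phase 3 begins, every nonempty proper subset of a bundle is a single good $g$ picked in Phase 2. An agent $i\le k$ has $v_i(g)<t_i$, because Phase 1 ended with $g$ in the pool. Any other agent holds a good that she picked while $g$ was available. So nobody wants $\{g\}$. Each later bundle has no wanted proper subset when it is created, by the minimality of $\ell$, and unwanted sets remain unwanted.
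\end{proof}

Next we show that the pool does not run out.

\paragraph{Proof idea.} Consider a waiting agent $i$. The two goods she picked are together worth less than $t_i$, so every good picked or added after her second pick is worth less than $t_i/2$ to her. A bag completed by such a good is thus worth less than $\frac32t_i$. The only other bags are single goods and the pairs taken between her two picks. These play the roles of $R$ and $T$ in Lemma~\ref{lem:bound}.

\begin{lemma}\label{lem:pool}
Suppose that at some time in Phase 3 agent $i$ waits and the pool is empty. Then the hypotheses of Lemma~\ref{lem:bound} hold for $i$ and some $a,f,R,T$ with $\max\{a,\,f+a/2\}<\frac32t_i$. In particular, $t_i>\frac23\mms_i$.
\end{lemma}

\begin{proof}
Agent $i$ has waited since Phase 3 began, so $i\le k$. Let $f$ and $s$ be her values for her first and second pick. Then $s\le f$ and $f+s<t_i$. In particular $t_i>0$, so throughout Phase 3 she has wanted every set worth at least $t_i$ to her. Put $a=t_i+s$. Since $s<t_i/2$ and $f+s/2<t_i$, both $a$ and $f+a/2$ are less than $\frac32t_i$.

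The pool is empty, so the $n$ bags partition $\M$. Among the bags that have never received a fill, let $R$ be the union of those formed in Phase 1, and let $T$ be the union of those formed by the agents $i+1,\dots,k$. The goods of $T$ were available at $i$'s first pick, so each is worth at most $f$ to her. There are $n-|R|-|T|/2$ other bags, and the bag formed by $i$ is one of them. To prove~\eqref{eq:bound}, it therefore suffices to show that each of these bags $B$ has $v_i(B)<a$. Let $g$ be the last good to enter $B$.
\begin{itemize}
\item If $g$ entered by a fill, then $i$ did not want $B\setminus\{g\}$ at that time.
\item Otherwise $B$ consists of the two picks of an agent $j\le i$, and $g$ is the second. The first was in the pool when Phase 1 ended.
\end{itemize}
In both cases $v_i(B\setminus\{g\})<t_i$. Also, in both cases $g$ was available at $i$'s second pick, so $v_i(g)\le s$. Hence $v_i(B)<t_i+s=a$.
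\end{proof}

\begin{lemma}\label{lem:time}
Phase 3 makes at most $m$ fills and $nm^2$ moves, each in polynomial time.
\end{lemma}

\begin{proof}
Each good enters a bag at most once and never leaves it. So there are at most $m$ fills, and at most $m$ different sets ever occur as the contents of a bag. The value of $j$ after a move is determined by $j$, $\ell$ and the contents of $B$. Her value strictly increases with each of her moves, so no such triple occurs twice. Finally, an agent wants some $\ell$-element subset of $B$ exactly when she wants her $\ell$ best goods in $B$, so each step can be carried out by sorting.
\end{proof}

\begin{theorem}\label{thm:efx}
Every instance with additive valuations has a partial allocation that is $\efx$ and $2/3$-$\mms$. For every constant $\varepsilon>0$, a partial allocation that is $\efx$ and $(2/3-\varepsilon)$-$\mms$ can be computed in polynomial time.
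\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with any targets $t_i\le\frac23\mms_i$. By Lemma~\ref{lem:pool}, the pool is nonempty whenever a fill is required. By Lemma~\ref{lem:time}, the algorithm stops after polynomially many steps. At that point every agent $i$ occupies her own bag, so the bundles are disjoint and $v_i(X_i)\ge t_i$. Consequently $i$ wants every set that she values above $X_i$, and Lemma~\ref{lem:efx} says that $X$ is $\efx$.

For existence, take $t_i=\frac23\mms_i$. For the algorithm, let $t_i$ be $\frac23$ times the estimate from Proposition~\ref{prop:ptas}.
\end{proof}

\subsection{\boldmath Removing $\varepsilon$ from the Algorithm}\label{sec:exact}

Lemma~\ref{lem:pool} shows that a target can fail only if it exceeds $\frac23$ of one of the upper bounds in Lemma~\ref{lem:bound}. The best of these bounds is easy to compute, so it can stand in for $\mms_i$.

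\begin{theorem}\label{thm:exact}
For additive valuations, a partial allocation that is $\efx$ and $2/3$-$\mms$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Fix an agent $i$. For disjoint $R,T\subseteq\M$ with $|R|+|T|/2<n$, let
\[
a(R,T)=\frac{v_i(\M\setminus(R\cup T))}{n-|R|-|T|/2},\qquad f(T)=\max_{g\in T}v_i(g),
\]
where $f(\emptyset)=0$. Let $\beta_i$ be the minimum of $\max\{a(R,T),\,f(T)+a(R,T)/2\}$ over all such pairs. Lemma~\ref{lem:bound} applies with $f=f(T)$ and any $a>a(R,T)$. Letting $a$ decrease to $a(R,T)$ gives $\mms_i\le\beta_i$.

Conversely, if $a,f,R,T$ satisfy the hypotheses of Lemma~\ref{lem:bound}, then $|R|+|T|/2<n$, $a(R,T)<a$ and $f(T)\le f$. Hence $\beta_i\le\max\{a,\,f+a/2\}$. So with the targets $t_i=\frac23\beta_i$, Lemma~\ref{lem:pool} again shows that the pool is nonempty while anyone waits. As in Theorem~\ref{thm:efx}, the output is $\efx$, and $v_i(X_i)\ge t_i\ge\frac23\mms_i$.

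To compute $\beta_i$, list the goods in nonincreasing order of $v_i$. If a good outside $R$ precedes a good of $R$, exchanging their roles increases neither $a(R,T)$ nor $f(T)$. So we may take $R$ to be a prefix of the list. Replacing a nonempty $T$ by the $|T|$ consecutive goods that start at its first good then keeps it disjoint from $R$, preserves $f(T)$, and does not increase $a(R,T)$. Thus it suffices to try $O(n^2m)$ pairs of a prefix and an interval.
\end{proof}

\section{\boldmath $\frac23$-$\mms$ Together with $\ef1$}

As in \citet{AR25}, we hand out the leftover goods by envy-cycle elimination. We recall the argument for completeness.

\begin{lemma}[\citet{LMMS04}]\label{lem:cycle}
A partial $\ef1$ allocation can be turned into a complete $\ef1$ allocation in polynomial time without lowering any agent's value.
\end{lemma}

\begin{proof}
Draw an arc $i\to j$ whenever $v_i(X_j)>v_i(X_i)$. While there is a cycle, let each agent on it take the bundle of her successor. This only permutes the bundles and lowers no value, so it preserves $\ef1$. It also reduces the number of arcs. Once no cycle is left, some agent has no incoming arc, and we give her an unallocated good. Nobody envies her bundle without that good, so $\ef1$ is preserved, and fewer than $n$ arcs are created. Repeat until all goods are allocated.
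\end{proof}

\begin{theorem}\label{thm:ef1}
Every instance with additive valuations has a complete allocation that is $\ef1$ and $2/3$-$\mms$, and one can be computed in polynomial time.
\end{theorem}

\begin{proof}
An $\efx$ allocation is $\ef1$. Applying Lemma~\ref{lem:cycle} to the allocations of Theorem~\ref{thm:efx} therefore gives existence, and polynomial time for the factor $2/3-\varepsilon$. This completes the proof of the Main Theorem. Applying the lemma to the allocation of Theorem~\ref{thm:exact} gives polynomial time for the factor $2/3$.
\end{proof}

\section{Conclusion}

A two-round draft followed by bag filling achieves $2/3$-$\mms$ together with $\efx$ or $\ef1$ in polynomial time. The arguments for $\efx$ and for the running time hold for any targets, and the constant $2/3$ is used only to show that the pool does not run out. Without envy constraints the factor $7/9$ is attainable \citep{HZ25}. It would be interesting to know whether a longer draft, or a careful choice of the good added in each fill, gives a factor above $2/3$ together with $\efx$ or $\ef1$.

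\end{document}
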